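\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{Curl}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\n}{\bm n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Helicity-conservative FEM with optimal convergence]{Helicity-conservative finite elements for incompressible MHD with optimal convergence in the ideal limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite element method for incompressible magnetohydrodynamics with exactly divergence-free fields and exact discrete laws for the energy, the cross helicity and the magnetic helicity. With elements of any degree $k\ge0$, it converges with the optimal order $h^{k+1}+\tau^2$ for every smooth solution of the ideal system on every contractible Lipschitz polyhedron. We also prove estimates of this order that are uniform in both Reynolds numbers. On convex polyhedra and for $k\geq1$, they remain uniform near force-free and Alfv\'enic equilibria, where the three invariants become dependent.
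\end{abstract}

\maketitle

\noindent\textbf{Keywords:} magnetohydrodynamics, helicity, structure-preserving, finite element, Reynolds-robust error estimate.

\section{Introduction}

Many applications of incompressible magnetohydrodynamics (MHD) involve very large fluid and magnetic Reynolds numbers. A discretization intended for them should behave well for the ideal system, in which viscosity and resistivity are absent.

The ideal system conserves three quadratic quantities: the energy, the cross helicity and the magnetic helicity. The last one measures the linking of field lines and bounds the magnetic energy from below. The minimizers of the energy at fixed magnetic helicity are linear force-free fields \cite{AK}. A scheme that loses helicity may therefore relax to a wrong state \cite{FHHZ}.

Hu, Lee and Xu \cite{HLX} constructed a finite element method that preserves all three quantities and the magnetic Gauss law. Gawlik and Gay-Balmaz \cite{GGB} obtained in addition an exactly divergence-free velocity. Later work treats Hall MHD \cite{LHF}, magnetic relaxation \cite{FHHZ} and linear dual-field schemes \cite{MX,LTZZ}.

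Much less is known about convergence. The method of \cite{HLX} was analyzed by Beir\~ao da Veiga, Hu and Mascotto \cite{BHM}, with continuous time and finite Reynolds numbers; robustness in these numbers is explicitly left aside there. Helicity-preserving schemes are in fact reported to oscillate when the dissipation is small \cite{BGPZ}. Reynolds-robust estimates are available for other methods \cite{BDV,DDP,BGPZ}; see also \cite{Yu}. The methods of \cite{BDV,DDP,BGPZ} rely on dissipative stabilization, so they do not conserve the invariants, and their order in the convection-dominated regime is at best $h^{k+1/2}$ for degree $k$. We know of no finite element method that conserves all three quantities and has been proved to converge for the ideal system, although that is the system for which they are conserved.

In this paper we construct such a method. Like the scheme of \cite{HLX}, it satisfies exact laws for the energy and both helicities. Both fields are divergence-free, and each time step is solvable (Theorem \ref{thm:cons}). For the ideal system, the $L^2$ error is $O(h^{k+1}+\tau^2)$ for every smooth solution, every $k\ge0$ and every contractible Lipschitz polyhedron (Theorem \ref{thm:ideal}). This is the order of best approximation in space. Theorem \ref{thm:unif} gives the same order with a constant independent of both Reynolds numbers, either away from the states at which the invariants are dependent or, on convex polyhedra, also near them.

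The scheme has three ingredients, each with precedents. The nonlinear terms use central fluxes on divergence-free elements, as in \cite{GSS} for the Euler equations. They are evaluated on a reconstruction of higher degree, an idea familiar from the $P_NP_M$ schemes \cite{DBTM}. The remaining helicity defect is removed by a projection. Projections and multipliers of this kind are classical for ordinary differential equations \cite{HLW,NMQSZ}; see \cite{Abg} for conservation laws and \cite{FHHZ} for helicity.

The new part is the proof that the projection does not harm stability. Two things stand in the way. The gradients of the invariants are dependent exactly at the equilibria of most interest, so the projection divides by a small number. Also, the gradient of the magnetic helicity is singular at the edges of the domain, even for smooth fields. We overcome the first difficulty by showing that the defect vanishes as fast as the denominator. We overcome the second by comparing with a slightly shifted exact solution, for which the correction is almost orthogonal to the error.

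The method has a price. It needs an auxiliary space of higher degree, and it preserves the global helicity only, whereas \cite{HLX,FHHZ} also give identities on certain subdomains. Our estimates concern smooth solutions, and we use an impermeable slip wall instead of the velocity boundary condition of \cite{HLX}. We report no computations.

Section \ref{sec:pre} fixes the notation and the equations. Section \ref{sec:alg} contains the scheme and its conservation laws, and Section \ref{sec:err} the error estimates. Section \ref{sec:con} lists what remains open. The Appendix proves a regularity lemma for convex polyhedra.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Let $\Omega\subset\mathbb R^3$ be a contractible bounded Lipschitz polyhedron, with a shape-regular and quasi-uniform family of tetrahedral meshes of size $h$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2$, and $\|\cdot\|_j$, $\|\cdot\|_\infty$ for the norms of $H^j$, $L^\infty$. The constants hidden in $\lesssim$ and $O(\cdot)$ never depend on $h$, the time step $\tau$ or the Reynolds numbers.

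Fix $k\ge0$ and put $\ell=\max\{k+1,2\}$. Let
\[
V=\{x\in H_0(\div,\Omega):\nabla\cdot x=0\},
\]
and let $V_h\subset W_h$ consist of the Raviart--Thomas fields in $V$ of index $k$ and $\ell$. Being divergence-free, these fields are piecewise polynomials of degree $k$ and $\ell$. Let $H_0^h(\curl)$ be the N\'ed\'elec space of the first kind whose image under the curl is $V_h$. The $L^2$ projections onto $V$, $V_h$ and $H_0^h(\curl)$ are $P$, $\Pi$ and $Q$. Operators act on pairs of fields componentwise. The discrete curl $\nabla_h\times x\in H_0^h(\curl)$ is defined by $(\nabla_h\times x,E)=(x,\nabla\times E)$ for all $E\in H_0^h(\curl)$, so that
\begin{equation}\label{comm}
\nabla_h\times\Pi x=Q\,\nabla\times x,\qquad x\in H(\curl,\Omega).
\end{equation}
We use the standard inverse, trace and interpolation estimates \cite{Monk} freely. The canonical Raviart--Thomas interpolants preserve $V$, and hence
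\begin{equation}\label{appr}
\|x-\Pi x\|\lesssim h^j\|x\|_j,\qquad x\in V\cap H^j,\quad \tfrac12<j\le k+1 .
\end{equation}

Each interior face $F$ has a unit normal $\n_F$ pointing out of its $+$ side. The jump is $[x]=x^+-x^-$ and the average is $\{x\}$. With $K$ running over the elements, put
\begin{gather*}
|x|_\#^2=\sum_Fh^{-1}\|[x]\|_F^2,\qquad \|x\|_{1,h}^2=\|x\|^2+\sum_K\|\nabla x\|_K^2+|x|_\#^2,\\
\|x\|_{1,\infty,h}=\max_K\|x\|_{W^{1,\infty}(K)}+h^{-1}\max_F\|[x]\|_{L^\infty(F)} .
\end{gather*}

Every $B\in V$ has a potential $A_0\in H_0(\curl,\Omega)$. Put $\K B=PA_0$. Then $\nabla\times\K B=B$, and $\K$ is a symmetric operator on $V$. By \cite[Theorem 2.17, Proposition 3.7 and Corollary 3.16]{ABDG}, there is $s_0\in(\frac12,1]$ such that
\begin{equation}\label{reg}
\|x\|_{s_0}\lesssim\|\nabla\times x\|,\qquad x\in V\cap H(\curl,\Omega),
\end{equation}
and we take $s_0=1$ if $\Omega$ is convex. In particular $\K$ is compact. On convex polyhedra a little more is true, as we prove in the Appendix.

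\begin{lemma}\label{lem:reg}
If $\Omega$ is convex, there is $s\in(0,\frac12]$ such that $\|x\|_{1+s}\lesssim\|\nabla\times x\|_1$ for all $x\in V$ with $\nabla\times x\in H^1$.
\end{lemma}

\subsection{MHD equations and conserved quantities}

Let $\nu=R_e^{-1}\ge0$ and $\eta=R_m^{-1}\ge0$. We absorb the coupling number into $B$, write $\omega=\nabla\times u$ and $j=\nabla\times B$, and consider
\begin{equation}\label{mhd}
\begin{aligned}
\partial_tu-u\times\omega+\nu\nabla\times\omega-j\times B+\nabla p&=f,&\nabla\cdot u&=0,\\
\partial_tB+\nabla\times(\eta j-u\times B)&=0,&\nabla\cdot B&=0 .
\end{aligned}
\end{equation}
The wall is impermeable and perfectly conducting:
\[
u\cdot\n=B\cdot\n=0,\qquad \nu\,\omega\times\n=\eta\,j\times\n=0\qquad\text{on }\partial\Omega .
\]
The gradient part of $f$ affects neither $(u,B)$ nor its discrete counterpart, so we assume $f(t)\in V$. For $z=(u,B)$ the system becomes
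\begin{gather}
\partial_tz+(\nu\nabla\times\omega,\ \eta\nabla\times j)=\N(z)+(f,0),\label{abs}\\
\N(z)=P\bigl(B\cdot\nabla B-u\cdot\nabla u,\ B\cdot\nabla u-u\cdot\nabla B\bigr).\notag
\end{gather}

Define three symmetric operators on $V^2$ by
\[
S_1z=(u,B),\qquad S_2z=(B,u),\qquad S_3z=(0,\K B),
\]
and put $I_i(z)=(S_iz,z)$. Then $I_1/2$ is the energy, $I_2/2$ is the cross helicity $\mathcal H_c$, and $I_3$ is the magnetic helicity $\mathcal H_m$. Their conservation by the ideal system is the identity
\begin{equation}\label{orth}
(\N(z),S_iz)=0,\qquad i=1,2,3,
\end{equation}
which holds for every $z\in V^2\cap H^3$. We call $z$ \emph{degenerate} if $S_1z,S_2z,S_3z$ are linearly dependent.

\begin{lemma}\label{lem:deg}
Let $z\in V^2\cap H^3$ be degenerate, with $B\ne0$, and put $A=\K B$. Then either $u=\pm B$, or $z=(\alpha A,\beta A)$ with constants $\beta\neq0$ and $\alpha\ne\pm\beta$. In both cases $\N(z)=0$.
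\end{lemma}

\begin{proof}
The vectors $S_1z$ and $S_2z$ are dependent only if $u=\pm B$, and then $\N(z)=0$. Otherwise $S_3z=c_1S_1z+c_2S_2z$, which says that $(c_1+c_2)(u+B)=A$ and $(c_2-c_1)(u-B)=A$. Since $A\neq0$, this gives the second case. There $j=\beta B$ and $u$ is a constant multiple of $B$, so $u\times\omega$, $j\times B$ and $u\times B$ all vanish.
\end{proof}

\section{A helicity-preserving discretization}\label{sec:alg}

We first discretize the nonlinear terms in a stable way and compute the resulting helicity defect. In Section \ref{sec:full} we remove the defect.

\subsection{Reconstruction and helicity pollution}

On $W_h$ consider the Hilbert norm
\[
\|w\|_J^2=h^{2\ell+2}\|w\|^2+\sum_F\sum_{i=0}^\ell h^{2i+1}\bigl\|[\partial_{\n_F}^iw]\bigr\|_F^2 .
\]
For $v\in V_h$, let $\tilde v=Rv$ minimize $\|w\|_J$ among all $w\in W_h$ with $\Pi w=v$. The map $R$ is linear, and $\tilde v-v$ is orthogonal to $V_h$.

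\begin{lemma}\label{lem:R}
We have $\|Rv\|\lesssim\|v\|$ on $V_h$. For $x\in V\cap H^j$,
\begin{align*}
\|x-R\Pi x\|&\lesssim h^j\|x\|_j\quad(\tfrac12<j\le\ell+1),&
\|R\Pi x\|_{1,h}&\lesssim h^{j-1}\|x\|_j\quad(\tfrac12<j\le1),\\
\|x-R\Pi x\|_{1,h}&\lesssim h^{j-1}\|x\|_j\quad(1\le j\le\ell+1),&
\|R\Pi x\|_{1,\infty,h}&\lesssim\|x\|_3\quad(j=3).
\end{align*}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{coer}
\|w\|\lesssim\|w\|_J\qquad\text{if }w\in W_h\text{ and }\Pi w=0 .
\end{equation}
Take a smooth partition of unity $(\phi_i)$ on $\overline\Omega$ at scale $h$, with bounded overlap. For each $i$ choose an element meeting the support of $\phi_i$, and let $p_i$ be the polynomial that equals $w$ on it. Put $w^\circ=\sum_i\phi_ip_i$. As $\Omega$ is Lipschitz, two elements at distance $O(h)$ are joined by a chain of boundedly many face neighbours. By Taylor expansion in the normal direction, the difference of the two polynomials adjacent to $F$ is bounded, on a ball of radius $O(h)$ around $F$, by the terms of $\|w\|_J$ belonging to $F$. Therefore
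\[
\sum_Kh^{2i}|w-w^\circ|_{H^i(K)}^2\lesssim\|w\|_J^2,\qquad0\le i\le\ell+1 .
\]
Since $w$ has degree $\ell$, it follows that $h^{\ell+1}\|w^\circ\|_{\ell+1}\lesssim\|w\|_J$. We now compare $w$ with its interpolant in $V_h$, and interpolate $H^1$ between $L^2$ and $H^{\ell+1}$:
\[
\|w\|=\|w-\Pi w\|\lesssim\|w\|_J+h\|w^\circ\|_1\lesssim\|w\|_J+\bigl(\|w\|+\|w\|_J\bigr)^{\frac{\ell}{\ell+1}}\|w\|_J^{\frac1{\ell+1}} .
\]
Young's inequality gives \eqref{coer}.

For any $w\in W_h$, the field $w-R\Pi w$ is the $J$-orthogonal projection of $w$ onto the kernel of $\Pi$. Hence $\|w-R\Pi w\|\lesssim\|w\|_J$. Taking $w=v\in V_h$ and using $\|v\|_J\lesssim\|v\|$ shows that $R$ is bounded. Next let $w$ be the interpolant of $x$ in $W_h$. The jumps on $F$ do not change if we subtract one polynomial on the two adjacent elements, so $\|w\|_J\lesssim h^j\|x\|_j$. Thus $\|w-R\Pi x\|\lesssim h^j\|x\|_j$. All four estimates now follow from the corresponding estimates for $w$ and inverse inequalities. The last one uses $\ell\ge2$.
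\end{proof}

For $w\in W_h$, let $\Curl w$ be the piecewise polynomial field of degree $2\ell$ such that
\[
(\Curl w,E)=\sum_K(\nabla\times w,E)_K-\sum_F(\n_F\times[w],\{E\})_F
\]
for all piecewise polynomial $E$ of degree $2\ell$. Define $N_h:V_h^2\to V_h^2$ as follows. For $z_h=(u_h,B_h)$ and $y=(v,C)$,
\begin{equation}\label{Nh}
(N_h(z_h),y)=(\tilde u_h\times\Curl\tilde u_h+\Curl\tilde B_h\times\tilde B_h,\ \tilde v)+(\tilde u_h\times\tilde B_h,\ \Curl\tilde C).
\end{equation}
The symmetries of the triple product give $(N_h(z_h),S_iz_h)=0$ for $i=1,2$. They also give $N_h(z_h)=0$ when $u_h=\pm B_h$.

The magnetic helicity is polluted. With $a=\Pi\K B_h$, the defect is
\begin{equation}\label{r}
r(z_h):=(N_h(z_h),S_3z_h)=(\tilde u_h\times\tilde B_h,\ \Curl\tilde a-\tilde B_h).
\end{equation}
Here we have subtracted $\tilde B_h$, which is pointwise orthogonal to the first factor. The fact that $r$ contains the factor $\tilde u_h\times\tilde B_h$ will be essential near degenerate states.

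\subsection{Fully discrete formulation}\label{sec:full}

Let $g=g(z_h)$ be the component of $(0,a)$ orthogonal to $S_1z_h$ and $S_2z_h$, and put $\sigma=\|g\|$. Then $(N_h(z_h),g)=r$. The isometry $(u,B)\mapsto(u+B,u-B)/\sqrt2$ shows that
\begin{equation}\label{sigma}
2\sigma^2=\dist\bigl(a,\mathbb R(u_h+B_h)\bigr)^2+\dist\bigl(a,\mathbb R(u_h-B_h)\bigr)^2 .
\end{equation}
Set $\gamma=h^{k+3/2}$ and $\theta=\min\{1,\max\{0,\sigma/\gamma-1\}\}$, and define
\begin{equation}\label{Nstar}
N_h^\star(z_h)=\theta\Bigl(N_h(z_h)-\frac r{\sigma^2}\,g\Bigr),
\end{equation}
with $N_h^\star=0$ when $\sigma\le\gamma$. By construction,
\begin{equation}\label{orthh}
(N_h^\star(z_h),S_iz_h)=0,\qquad i=1,2,3 .
\end{equation}
The diffusion terms are
\[
\A(z_h,y)=\nu(\nabla_h\times u_h,\nabla_h\times v)+\eta(\nabla_h\times B_h,\nabla_h\times C),\qquad|y|_\A^2=\A(y,y).
\]
For a sequence $(x^n)$ put $D_tx=(x^{n+1}-x^n)/\tau$ and $\bar x=(x^n+x^{n+1})/2$. For a function of time, $x^n=x(n\tau)$.

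\begin{algo}\label{alg}
Let $z_h^0=\Pi z(0)$. For $n=0,1,\dots$, find $z_h^{n+1}\in V_h^2$ such that
\begin{equation}\label{scheme}
(D_tz_h,y)+\A(\bar z_h,y)=(N_h^\star(\bar z_h),y)+(\bar f,v)\qquad\forall\,y=(v,C)\in V_h^2 .
\end{equation}
If $B(0)=0$, there is no helicity to preserve. In that case set $B_h^n=0$ and use $N_h$ in place of $N_h^\star$.
\end{algo}

\begin{remark}
Every term is computable by sparse linear solves. The operator $R$ is given by a saddle point problem, and $\Curl$ is local. Moreover $a=\Pi A_h$ for any $A_h\in H_0^h(\curl)$ with $\nabla\times A_h=B_h$. Thus $I_3(z_h)=(A_h,B_h)$ is the true helicity of $B_h$, as in \cite{HLX}.
\end{remark}

\begin{theorem}\label{thm:cons}
For all $h,\tau>0$ and $\nu,\eta\ge0$, each step of Algorithm \ref{alg} has a solution. It is unique if $\tau$ is small, depending on $h$ and the data. Every solution satisfies $\nabla\cdot u_h^n=\nabla\cdot B_h^n=0$ and, with $\omega_h=\nabla_h\times\bar u_h$ and $j_h=\nabla_h\times\bar B_h$,
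\begin{align*}
\tfrac12D_t\bigl(\|u_h\|^2+\|B_h\|^2\bigr)&=-\nu\|\omega_h\|^2-\eta\|j_h\|^2+(\bar f,\bar u_h),\\
D_t\mathcal H_c&=-(\nu+\eta)(\omega_h,j_h)+(\bar f,\bar B_h),\\
D_t\mathcal H_m&=-2\eta\,(j_h,\bar B_h).
\end{align*}
In particular $\mathcal H_m$ is conserved if $\eta=0$, and all three quantities are conserved if $\nu=\eta=0$ and $f=0$.
\end{theorem}

\begin{proof}
We have $D_tI_i(z_h)=2(D_tz_h,\Pi S_i\bar z_h)$. Take $y=\Pi S_i\bar z_h$ in \eqref{scheme} and use \eqref{orthh}. For $i=3$ use also $\nabla_h\times\Pi\K\bar B_h=Q\bar B_h$, which follows from \eqref{comm}. This gives the three identities.

Next, $N_h^\star$ is Lipschitz on bounded sets, for fixed $h$. Indeed, let $d=\min\|u_h\pm B_h\|$. Where $d>0$, the matrix $\theta(\mathrm{Id}-g\otimes g/\sigma^2)$ has norm at most one and local Lipschitz constant at most $C_h/d$. On the other hand $\|N_h(z_h)\|\le C_hd$, because $N_h$ vanishes on the two subspaces where $d=0$.

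In terms of $x=\bar z_h$, equation \eqref{scheme} reads $\Phi(x)=0$ with $\Phi$ continuous and
\[
(\Phi(x),x)\ge\frac2\tau\|x\|\bigl(\|x\|-\|z_h^n\|\bigr)-\|\bar f\|\,\|x\| .
\]
Brouwer's theorem gives a solution, and all solutions lie in a bounded set. For small $\tau$, the map $\Phi$ is strictly monotone on that set. The same arguments apply to the variant with $B_h=0$.
\end{proof}

\section{Error estimates}\label{sec:err}

\subsection{Main results}

Let $z$ solve \eqref{mhd} on $[0,T]$ with $\nu,\eta\in[0,1]$, and assume that
\begin{equation}\label{smooth}
\|z\|_m+\|\partial_tz\|_{k+2}+\|\partial_t^3z\|+\|f\|_{k+1}\le M\qquad\text{on }[0,T].
\end{equation}
All time levels below lie in $[0,T]$.

\begin{theorem}\label{thm:unif}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] We have $m=k+3$, and the Gram determinant of $S_1z,S_2z,S_3z$ is at least $1/M$ on $[0,T]$. If $k=0$, also $\nu\le M\eta$ and $\eta\le M\nu$.
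\item[(b)] The domain is convex, $k\ge1$, $m\ge2(k+1)/s$ with $s$ as in Lemma \ref{lem:reg}, and $\|B\|\ge1/M$ on $[0,T]$.
\end{enumerate}
Then there are $h_0,C>0$, depending only on $\Omega,k,m,T,M$ and the mesh regularity, such that for $h\le h_0$ and $\tau\le Mh$ Algorithm \ref{alg} has a solution with
\begin{equation}\label{est}
\max_n\|z^n-z_h^n\|+\Bigl(\tau\sum_n\bigl(\nu\|\bar\omega-\omega_h\|^2+\eta\|\bar\jmath-j_h\|^2\bigr)\Bigr)^{1/2}\le C(h^{k+1}+\tau^2).
\end{equation}
\end{theorem}

For the ideal system, smoothness is the only hypothesis needed.

\begin{theorem}\label{thm:ideal}
Let $\Omega$ be any contractible Lipschitz polyhedron and $k\ge0$. Let $\nu=\eta=0$ and $f=0$, and let $z$ be any solution satisfying \eqref{smooth} with $m=k+3$. Then \eqref{est} holds for a solution of Algorithm \ref{alg} whenever $h\le h_0$ and $\tau\le Mh$, with $h_0$ and $C$ now depending also on $z$. This discrete solution conserves the energy and both helicities exactly.
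\end{theorem}

In the rest of this section $h$ is small and $\tau\le Mh$. Constants may depend on $M$, and $\eps_0=h^{k+1}+\tau^2$.

\subsection{Stability and consistency}

For piecewise smooth fields with $w\in V$, put
\[
c(w;x,y)=\sum_K(w\cdot\nabla x,y)_K-\sum_F\bigl((w\cdot\n_F)[x],\{y\}\bigr)_F .
\]
Integration by parts gives $c(w;x,y)=-c(w;y,x)$. For $w,y\in W_h$, discrete trace inequalities give
\begin{equation}\label{cb}
|c(w;x,y)|\lesssim\min\bigl\{\|w\|\,\|x\|_{1,\infty,h}\|y\|,\ \|w\|_\infty\|x\|_{1,h}\|y\|,\ \|w\|\,\|x\|_{1,h}\|y\|_\infty\bigr\}.
\end{equation}
Let $x,y,w\in W_h$. We have
\[
(x\cdot\nabla w)\cdot y-(y\cdot\nabla w)\cdot x=(x\times y)\cdot\nabla\times w,\qquad(x\cdot\n)y-(y\cdot\n)x=(x\times y)\times\n,
\]
and the normal components are continuous. Hence $(x\times y,\Curl w)=c(x;w,y)-c(y;w,x)$. So \eqref{Nh} can be written as
\begin{equation}\label{Nc}
(N_h(z_h),y)=-c(\tilde u_h;\tilde u_h,\tilde v)+c(\tilde B_h;\tilde B_h,\tilde v)-c(\tilde u_h;\tilde B_h,\tilde C)+c(\tilde B_h;\tilde u_h,\tilde C).
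\end{equation}

\begin{lemma}\label{lem:stab}
Let $z,\psi\in V^2\cap H^3$ with $\|z\|_3\lesssim1$, and let $e\in V_h^2$. Then
\begin{align*}
|(N_h(\Pi z+e)-N_h(\Pi z),e)|&\lesssim\|e\|^2,\\
|(N_h(\Pi z+e)-N_h(\Pi z),\Pi\psi)|&\lesssim(\|e\|+\|e\|^2)\|\psi\|_3 .
\end{align*}
\end{lemma}

\begin{proof}
Expand \eqref{Nc} with $y=e$. The terms with components of $\tilde e$ in both of the last two arguments cancel by skew-symmetry. The others have a component of $R\Pi z$ in the middle argument, and are bounded by \eqref{cb} and Lemma \ref{lem:R}. For the second estimate, move $R\Pi\psi$ to the middle argument.
\end{proof}

Define the residual $\xi\in V_h^2$ at each time step by
\begin{equation}\label{xi}
(D_t\Pi z,y)+\A(\Pi\bar z,y)=(N_h(\Pi\bar z),y)+(\bar f,v)-(\xi,y)\qquad\forall\,y=(v,C)\in V_h^2 .
\end{equation}

\begin{lemma}\label{lem:cons}
For all $y\in V_h^2$,
\[
\|N_h(\Pi\bar z)-\N(\bar z)\|\lesssim\eps_0,\qquad|\A(\Pi\bar z,y)|\lesssim\|y\|,\qquad|(\xi,y)|\lesssim\eps_0(\|y\|+|y|_\A).
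\]
\end{lemma}

\begin{proof}
Let $w,x$ be components of $\bar z$, and let $v\in V_h$. Then
\[
c(R\Pi w;R\Pi x,\tilde v)-(w\cdot\nabla x,\tilde v)=c(R\Pi w;R\Pi x-x,\tilde v)+((R\Pi w-w)\cdot\nabla x,\tilde v)=O(h^\ell)\|v\| .
\]
So $(N_h(\Pi\bar z),y)=(\N(\bar z),\tilde y)+O(h^{k+1})\|y\|$. Let $\Theta=(\N(z^n)+\N(z^{n+1}))/2$. Since $\N$ is quadratic, $\|\Theta-\N(\bar z)\|\lesssim\tau^2$. By \eqref{abs} and \eqref{smooth}, $\|\Theta\|_{k+1}\lesssim1$. Hence
\[
(\Theta,\tilde y-y)=(\Theta-\Pi\Theta,\tilde y-y)=O(h^{k+1})\|y\| .
\]
Together with \eqref{appr} this proves the first estimate.

If $\nu>0$, the N\'ed\'elec interpolant $\omega_I$ of $\bar\omega$ lies in $H_0^h(\curl)$. By \eqref{comm},
\[
(\nabla_h\times\Pi\bar u,\nabla_h\times v)-(\nabla\times\bar\omega,v)=(\bar\omega-\omega_I,\nabla_h\times v)+(\nabla\times(\omega_I-\bar\omega),v),
\]
which is $O(h^{k+1})(\|\nabla_h\times v\|+\|v\|)$. The same holds for $B$ if $\eta>0$. An inverse inequality gives the second estimate. For the third, average \eqref{abs} over the two time levels, and use the bounds just proved and the $O(\tau^2)$ error of the trapezoidal rule.
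\end{proof}

\subsection{The size of the correction}

We shall work in a ball of radius $\rho$ around the projected solution, where
\[
\rho=h^{3/2}\ \text{ if }k\ge1,\qquad\rho=h^{1-(2s_0-1)/8}\ \text{ if }k=0,\qquad\mu=1+h^{-3/2}\rho .
\]
Since $s_0>\frac12$, as $h\to0$ we have
\begin{equation}\label{small}
\eps_0/\rho\to0,\qquad\mu\rho\to0,\qquad h^{s_0-1}\mu\,(\rho+h)\to0 .
\end{equation}
This subsection involves no time. We fix $z=(u,B)\in V^2$ with $\|z\|_m\le M$ and $m\ge k+3$. We also fix $z_h=\Pi z+e$ with $e\in V_h^2$ and $\|e\|\le\rho$, and write
\[
\eps=\|e\|+h^{k+1},\qquad A=\K B,\qquad E_h=\tilde u_h\times\tilde B_h,\qquad G(z_h)=N_h^\star(z_h)-N_h(z_h).
\]
By Lemma \ref{lem:R}, $\|z-z_h\|+\|z-\tilde z_h\|\lesssim\eps$ and $\|\tilde z_h\|_\infty\lesssim\mu$. For $x\in V\cap H(\curl,\Omega)$ put
\[
\delta(x)=\Curl R\Pi x-\nabla\times x,\qquad q(x)=\|\delta(x)\|+\|x-R\Pi x\|+|R\Pi x|_\# .
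\]
Then $q$ is a seminorm. Lemma \ref{lem:R} and \eqref{reg} give
\begin{equation}\label{q}
q(x)\lesssim h^{s_0-1}\|\nabla\times x\|,\qquad q(x)\lesssim h^{j-1}\|x\|_j\quad(1\le j\le\ell+1).
\end{equation}

\begin{lemma}\label{lem:r}
We have
\[
|r(z_h)|\lesssim h^{s_0-1}\eps\,\|E_h\|+q(A)\min\{\mu\eps,\|E_h\|\}.
\]
In particular, $|r(z_h)|\lesssim h^{s_0-1}\mu\eps$.
\end{lemma}

\begin{proof}
Since $\tilde a=R\Pi\K B_h$,
\begin{equation}\label{split}
\Curl\tilde a-\tilde B_h=\delta(A)+\delta(\K(B_h-B))+(B_h-\tilde B_h).
\end{equation}
The last two terms are $O(h^{s_0-1}\eps)$ in $L^2$. By \eqref{r}, it remains to show that $|(E_h,\delta(A))|\lesssim\mu\eps\,q(A)$. Let $E=u\times B$. Then $\|E_h-E\|\lesssim\mu\eps$, so it suffices to prove $|(E,\delta(A))|\lesssim h^{k+1}q(A)$.

We have $E\cdot B=0$ in $\Omega$ and $E\times\n=0$ on $\partial\Omega$. Put $w=R\Pi A$, and let $E'$ be the elementwise $L^2$ projection of $E$ of degree $2\ell$. Integration by parts gives
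\[
(E,\delta(A))=(E,\Curl w)=(\nabla\times E,w)+\sum_F(\n_F\times[w],\{E-E'\})_F .
\]
The sum is $O(h^{k+1})|w|_\#$. Also $(\nabla\times E,A)=(E,B)=0$ and $\Pi(w-A)=0$. As $\nabla\times E\in V\cap H^{k+1}$,
\[
(\nabla\times E,w)=\bigl((\mathrm{Id}-\Pi)\nabla\times E,\ w-A\bigr)=O(h^{k+1})\|w-A\| .
\]
This proves the first claim. The second follows from \eqref{q} and $\|E_h\|\lesssim1+\mu\eps\lesssim1$.
\end{proof}

The next lemma requires no lower bound on $\sigma$.

\begin{lemma}\label{lem:G}
Let $\Omega$ be convex, $k\ge1$, $m\ge2(k+1)/s$ and $\|B\|\ge1/(2M)$. Then $|(G(z_h),e)|\lesssim\eps^2$.
\end{lemma}

\begin{proof}
Here $s_0=1$ and $\mu=2$. We use the interpolation inequalities for $H^t(\Omega)$, $t\ge-1$, which hold on Lipschitz domains \cite{Ry}. First, $\|B\|^2\lesssim\|B\|_{-1}\|B\|_1\lesssim\|A\|$ and $\|a-A\|\lesssim h+\eps$. Hence $\|a\|$ is bounded above and below. By \eqref{Nstar},
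\begin{equation}\label{Gsplit}
|(G(z_h),e)|\le\theta\,\frac{|r|}\sigma\,\|e\|+(1-\theta)\,|(N_h(z_h),e)| .
\end{equation}
If $\sigma\ge\sigma_0$, a small constant fixed below, then $\theta=1$ and $|r|\lesssim\eps$ by Lemma \ref{lem:r}, and we are done. Assume $\sigma<\sigma_0$.

\emph{Step 1: the fields are nearly parallel.} For nonzero vectors, $\dist(x,\mathbb Ra)=\|x\|\dist(a,\mathbb Rx)/\|a\|$. So \eqref{sigma} gives
\[
u_h=\alpha a+u^\perp,\qquad B_h=\beta a+B^\perp,\qquad\|u^\perp\|+\|B^\perp\|\lesssim\sigma,\qquad|\alpha|+|\beta|\lesssim1 .
\]
We fix $\sigma_0$ so small that $|\beta|\gtrsim1$, which is possible because $\|B_h\|\gtrsim1$. Then $E_h=R(u_h-\frac\alpha\beta B_h)\times\tilde B_h$, and therefore $\|E_h\|\lesssim\sigma$.

\emph{Step 2: the potential is nearly smooth.} Put $A'=A-B/\beta\in V$. Its curl is $B-j/\beta$, which is bounded in $H^{m-1}$. By Lemma \ref{lem:reg} and interpolation,
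\[
\|A'\|_{1+s}\lesssim\|\nabla\times A'\|_1\lesssim\|\nabla\times A'\|_{-1}^{1-2/m}\lesssim\|A'\|^{1-2/m}.
\]
Since $sm/2\ge k+1$, Young's inequality gives $h^s\|A'\|_{1+s}\lesssim\|A'\|+h^{k+1}$. Moreover $\Pi A'=a-B_h/\beta+O(\eps)$ has norm $O(\sigma+\eps)$. Thus
\[
\|A'\|\lesssim\sigma+\eps+h\|A'\|_1\lesssim\sigma+\eps+h^{1-s}\|A'\| .
\]
The last term can be absorbed. With \eqref{q} we conclude that
\begin{equation}\label{Aprime}
h^s\|A'\|_{1+s}\lesssim\sigma+\eps,\qquad q(A)\le q(B)/|\beta|+q(A')\lesssim\sigma+\eps .
\end{equation}
Lemma \ref{lem:r} now yields
\[
|r|\lesssim\eps\sigma+(\sigma+\eps)\min\{\eps,\sigma\}\lesssim\eps\sigma .
\]
So the first term in \eqref{Gsplit} is $O(\eps^2)$.

\emph{Step 3: the cutoff.} The second term in \eqref{Gsplit} vanishes unless $\sigma\le2\gamma$, which we now assume. Put $z_*=(\alpha a,\beta a)$. Then $\|z_h-z_*\|\lesssim\gamma$, so $\|\tilde z_*\|_\infty\lesssim1$. By \eqref{Nh},
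\[
(N_h(z_*),y)=(\beta^2-\alpha^2)\bigl((\Curl\tilde a-\beta\tilde a)\times\tilde a,\ \tilde v\bigr).
\]
By \eqref{split} and \eqref{Aprime}, this shows that $\|N_h(z_*)\|\lesssim\eps$. Moving $\tilde e$ to the middle argument in \eqref{Nc} and using \eqref{cb}, we also get
\[
|(N_h(z_h)-N_h(z_*),e)|\lesssim\gamma\,\|\tilde e\|_{1,h}.
\]
Since $\gamma=h^{k+3/2}$, it remains to show that $\|\tilde e\|_{1,h}\lesssim h^{-1/2}\eps$. With $u'=u-\frac\alpha\beta B$, the components of $e$ are
\[
e_B=\beta\,\Pi\bigl(\K(B_h-B)+A'\bigr)+B^\perp,\qquad e_u=\tfrac\alpha\beta(e_B-B^\perp)-\Pi u'+u^\perp .
\]
We have $\|\K(B_h-B)\|_1\lesssim\eps$, and $\|A'\|_1\lesssim h^{-1/2}\eps$ by \eqref{Aprime}. Also $\|u'\|\lesssim\eps$, so $\|u'\|_1\lesssim\eps^{1-1/m}\le h^{-1/2}\eps$. The terms $u^\perp$ and $B^\perp$ contribute $O(\gamma/h)=O(h^{-1/2}\eps)$. Lemma \ref{lem:R} finishes the proof.
\end{proof}

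\subsection{Proof of Theorem \ref{thm:unif}}

Put $e^n=z_h^n-\Pi z^n$. By \eqref{xi}, the scheme is equivalent to
\begin{equation}\label{erreq}
(D_te,y)+\A(\bar e,y)=\bigl(N_h(\Pi\bar z+\bar e)-N_h(\Pi\bar z)+G(\Pi\bar z+\bar e)+\xi,\ y\bigr)\qquad\forall\,y\in V_h^2 .
\end{equation}
We construct the solution step by step, maintaining $\|e^n\|\le\rho/2$. Initially $e^0=0$.

In case (a), if $\|\bar e\|\le\rho$, the vectors $\Pi S_i\bar z_h$ are uniformly close to $S_iz^n$ for small $h$. Hence $\sigma\gtrsim1$ and $\theta=1$. By Lemma \ref{lem:r},
\begin{equation}\label{Ga}
G(\bar z_h)=\sum_{i=1}^3\lambda_i\,\Pi S_i\bar z_h,\qquad|\lambda_i|\lesssim h^{s_0-1}\mu\,(\|\bar e\|+h^{k+1}).
\end{equation}

\emph{Step 1: a solution in the ball.} Regard \eqref{erreq} as an equation for $\bar e$, using $D_te=2(\bar e-e^n)/\tau$. Take $y=\bar e$ with $\|\bar e\|=\rho$. By Lemmas \ref{lem:stab} and \ref{lem:cons}, and by \eqref{Ga} or Lemma \ref{lem:G}, the left side minus the right side is at least
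\[
\rho^2/\tau-C(1+h^{s_0-1}\mu)\rho^2 .
\]
This is positive by \eqref{small} and $\tau\le Mh$. Brouwer's theorem gives a solution with $\|\bar e\|\le\rho$. From now on let
\[
\eps=\|e^n\|+\|e^{n+1}\|+\eps_0,
\]
so that $\eps\lesssim\rho$. We shall find $\Psi^n$ with $\Psi^n\lesssim\|e^n\|^2\lesssim\Psi^n$ and
\begin{equation}\label{gron}
D_t\Psi+|\bar e|_\A^2\lesssim\eps^2 .
\end{equation}
In case (b) we take $\Psi=\|e\|^2$. Then \eqref{gron} follows from \eqref{erreq} with $y=\bar e$ and Lemmas \ref{lem:stab}, \ref{lem:cons} and \ref{lem:G}. In case (a) the bound \eqref{Ga} is too weak for this, and Steps 2 and 3 are needed.

\emph{Step 2: the errors in the invariants.} Put $d_i^n=I_i(z_h^n)-I_i(\Pi z^n)$, so that $|d^n|\lesssim\|e^n\|$. Take $y=\Pi S_i\bar z_h$ in \eqref{scheme} and $y=\Pi S_i\Pi\bar z$ in \eqref{xi}. By \eqref{comm}, $|\Pi S_i\Pi\bar z|_\A\lesssim1$. By Lemma \ref{lem:cons} and \eqref{orth}, $(N_h(\Pi\bar z),S_i\Pi\bar z)=O(\eps_0)$. Subtracting and using \eqref{orthh}, we obtain
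\[
\tfrac12D_td_i=-\A(\Pi\bar z,\Pi S_i\bar e)-\A(\bar e,\Pi S_i\Pi\bar z)-\A(\bar e,\Pi S_i\bar e)+O(\eps).
\]
The first term is $O(\eps)$ by Lemma \ref{lem:cons}, and the second is $O(|\bar e|_\A)$. For the third we claim that $|\Pi S_i\bar e|_\A\lesssim1+|\bar e|_\A$. This is clear for $i=1$, and it follows from \eqref{comm} for $i=3$. For $i=2$ and $k\ge1$ it follows from $h^{-1}\|\bar e\|\le1$. For $i=2$ and $k=0$ it holds because $\nu$ and $\eta$ are comparable. Therefore
\begin{equation}\label{dd}
|D_td|\lesssim\eps+|\bar e|_\A+|\bar e|_\A^2 .
\end{equation}

\emph{Step 3: the shifted error.} The set of all $S_ix$ with $x\in V^2$ and $\|x\|_1\le M$ is precompact in $V^2$. Smooth, compactly supported, divergence-free fields are dense in $V$ \cite{Te}. So there is a finite-dimensional space $Y$ of pairs of such fields, depending only on $\Omega$ and $M$, such that the projections of the $S_iz(t)$ onto $Y$ have Gram determinant at least $1/(2M)$. Let $\psi_1(t),\psi_2(t),\psi_3(t)$ be the dual basis in the span of these projections. Then
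\[
(S_iz,\psi_l)=\delta_{il},\qquad\|\psi_l\|_m+\|\partial_t\psi_l\|\lesssim1 .
\]
Define
\[
\zeta^n=\tfrac12\sum_ld_l^n\,\Pi\psi_l^n,\qquad w^n=e^n-\zeta^n,\qquad\Psi^n=\|w^n\|^2+|d^n|^2 .
\]
Then $\Psi^n$ is comparable to $\|e^n\|^2$. At both time levels we have
\[
2(S_iz_h,e)=d_i+(S_ie,e),\qquad(S_iz_h,\Pi\psi_l)=\delta_{il}+O(\eps),
\]
and hence $(S_iz_h,w)=O(\eps^2)$. At the midpoint this gives
\[
(S_i\bar z_h,\bar w)=O(\eps^2)-\tfrac14\bigl(S_i(z_h^{n+1}-z_h^n),\ w^{n+1}-w^n\bigr)=O(\eps(\eps+\tau)).
\]
By \eqref{Ga} and \eqref{small},
\[
|(G(\bar z_h),\bar w)|\lesssim h^{s_0-1}\mu\,(\rho+h)\,\eps^2\lesssim\eps^2 .
\]
Now take $y=\bar w=\bar e-\bar\zeta$ in \eqref{erreq}. We have $|\bar\zeta|_\A\lesssim\eps$ by \eqref{comm}, and $\|D_t\zeta\|\lesssim|D_td|+\eps$. Both estimates of Lemma \ref{lem:stab}, together with Lemma \ref{lem:cons}, give
\[
\tfrac12D_t\|w\|^2+|\bar e|_\A^2\lesssim\eps^2+\eps|\bar e|_\A+\eps|D_td| .
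\]
Adding $\frac12D_t|d|^2\lesssim\eps|D_td|$ and using \eqref{dd}, we arrive at
\[
\tfrac12D_t\Psi+|\bar e|_\A^2\lesssim\eps^2+\eps|\bar e|_\A+\eps|\bar e|_\A^2 .
\]
As $\eps\lesssim\rho$ is small, \eqref{gron} follows.

\emph{Step 4: conclusion.} Inequality \eqref{gron} holds at all steps so far, and $\Psi^0=0$. The discrete Gronwall lemma gives
\[
\|e^{n+1}\|^2+\tau\sum|\bar e|_\A^2\le C\eps_0^2,
\]
with $C$ independent of $n$. By \eqref{small}, $\|e^{n+1}\|\le\rho/2$ for small $h$, so the construction continues up to time $T$. Finally, \eqref{est} follows from \eqref{appr}, \eqref{comm} and the N\'ed\'elec interpolation estimate. \qed

\subsection{Proof of Theorem \ref{thm:ideal}}

The conservation statement is part of Theorem \ref{thm:cons}. If $z(t)$ is nondegenerate for all $t\in[0,T]$, then the Gram determinant has a positive minimum, and Theorem \ref{thm:unif}(a) applies.

Suppose that $z(t_0)$ is degenerate. The usual $L^2$ energy estimate shows that Lipschitz solutions of the ideal system, and of its induction equation, are unique forward and backward in time. If $B(t_0)=0$, then $B\equiv0$ and the scheme runs with $B_h=0$ and $G=0$. Steps 1 and 4 above then apply with $\Psi=\|e\|^2$.

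Otherwise $z$ is constant in time, by Lemma \ref{lem:deg}. We claim that $N_h^\star(\Pi z)=0$. Then $z_h^n=\Pi z$ solves the scheme, and \eqref{est} follows from \eqref{appr}. The claim is clear if $u=\pm B$. If $z=(\alpha A,\beta A)$ with $\alpha\ne\pm\beta$, then $(0,\Pi A)$ lies in the span of $S_1\Pi z$ and $S_2\Pi z$. Hence $\sigma(\Pi z)\le\|\Pi\K(B-\Pi B)\|$. For $v\in V_h$,
\[
(\K(B-\Pi B),v)=(B-\Pi B,\ \K v-\Pi\K v)\lesssim h^{k+1+s_0}\|v\| .
\]
Since $s_0>\frac12$, we get $\sigma(\Pi z)\le\gamma$ for small $h$. This proves the claim. \qed

\section{Conclusion}\label{sec:con}

Exact conservation of the energy and of both helicities is compatible with convergence of optimal order for ideal MHD, on unstructured meshes and without artificial dissipation. For smooth solutions of the ideal system this holds for every degree and every contractible Lipschitz polyhedron.

The uniform estimate is less complete. We have not proved uniformity near degenerate states on nonconvex domains or for $k=0$. For $k=0$ we also need comparable Reynolds numbers. In case (b) the required regularity depends on the domain, and the constant deteriorates as $\|B\|\to0$; indeed the cutoff in \eqref{Nstar} switches off the nonlinear terms for a nonzero field of size below $\gamma$. It also remains open whether the scheme of \cite{HLX} itself converges for the ideal system, and whether a convergent method can retain its subdomain identities.

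\appendix
\section{Proof of Lemma \ref{lem:reg}}

The result belongs to the regularity theory of corner domains \cite{Da}. We give a direct proof of the form that we need. Put $b=\nabla\times x$. By \eqref{reg}, $\|x\|_1\lesssim\|b\|$.

We first prove higher integrability of $\nabla x$. Let $U_t$ be the intersection of $\Omega$ with the ball of small radius $t$ about a point of $\overline\Omega$, and let $x_0$ be the mean of $x$ on $U_{3t}$. This set is convex and contains a ball of radius comparable to $t$. So, with $L=\|\nabla x\|_{L^{6/5}(U_{3t})}$, the Sobolev--Poincar\'e and trace inequalities give
\[
\|x-x_0\|_{L^2(U_{3t})}\lesssim L,\qquad\|x-x_0\|_{L^1(\partial U_{3t})}\lesssim t^{1/2}L .
\]
A face of $\Omega$ that meets the ball of radius $2t$ has area $\gtrsim t^2$ inside the ball of radius $3t$, and $x\cdot\n=0$ on it. Hence $t^{3/2}|x_0\cdot\n|\lesssim L$ for its normal $\n$. Let $x_1$ be the projection of $x_0$ onto the vectors tangent to all these faces. Only finitely many sets of faces occur, so $\|x-x_1\|_{L^2(U_{2t})}\lesssim L$.

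Let $\chi$ be a cutoff equal to one on $U_t$ and supported in the ball of radius $2t$. The field $y=\chi(x-x_1)$ is tangent to $\partial\Omega$, so $\|\nabla y\|\lesssim\|\nabla\times y\|+\|\nabla\cdot y\|$ by \cite[Theorem 2.17]{ABDG}. Therefore
\[
\|\nabla x\|_{L^2(U_t)}\lesssim t^{-1}\|\nabla x\|_{L^{6/5}(U_{3t})}+\|b\|_{L^2(U_{3t})} .
\]
This is a reverse H\"older inequality for the extensions of $\nabla x$ and $b$ by zero. Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gi} gives $p\in(2,6]$ with
\[
\|\nabla x\|_{L^p}\lesssim\|\nabla x\|+\|b\|_{L^p}\lesssim\|b\|_1 .
\]

Now let $\chi_t$ vanish within distance $t$ of $\partial\Omega$ and equal one beyond distance $2t$, with $|\nabla\chi_t|\lesssim t^{-1}$. The field $\chi_t\partial_ix$ has compact support, and its curl and divergence are $O(t^{-1}\|b\|_1)$ in $L^2$. With $\kappa=\frac12-\frac1p$ we obtain
\[
\|\chi_t\partial_ix\|_1\lesssim t^{-1}\|b\|_1,\qquad\|(1-\chi_t)\partial_ix\|\lesssim t^\kappa\|b\|_1 .
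\]
Real interpolation between $L^2$ and $H^1$ gives $\|\partial_ix\|_s\lesssim\|b\|_1$ for every $0<s<\kappa/(1+\kappa)$. \qed

\end{document}
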